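\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{\R^d}
\newcommand{\Mz}{\mathrm{M}_0}
\newcommand{\Gcm}{\Gamma_{0,\mathrm{cm}}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bpsi}{\bar\psi}
\newcommand{\point}{\,\cdot\,}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\proj}{proj}

\title{A short proof of the Brenier--McCann theorem for zero-couplings and of the tail limit of monotone transport}
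\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reber, Sabourin, Segers and de Valk proved a Brenier--McCann theorem, free of moment conditions, for infinite measures that are finite away from the origin. They used it to identify the tail limit of a cyclically monotone coupling of two regularly varying distributions. We give short proofs of both theorems under their original hypotheses.

The main difficulty is uniqueness. Given two convex potentials, we compare their difference with the difference of their conjugates. The Fenchel--Young inequality orders these two functions one way under the first coupling and the other way under the second, and the marginal constraints then force equality. The argument uses neither Aleksandrov's lemma nor an implicit function theorem. It also gives more: when one of the two measures is infinite, all their cyclically monotone zero-couplings have the same potentials, however irregular the measures are.
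\end{abstract}

\noindent\emph{Keywords:} Convex conjugate; cyclical monotonicity; optimal transport; regular variation; zero-coupling.

\section{Introduction}

\subsection{General motivation}

The tail of a regularly varying distribution on $\Rd$ is described by a measure that has infinite mass near the origin and no finite second moment. Transport between two such measures may have infinite quadratic cost, so one asks for a plan with cyclically monotone support instead of a minimizer. Reber, Sabourin, Segers and de Valk \cite{RSSV} developed the corresponding theory. The absence of a finite cost appears to rule out duality, and their uniqueness proof is a delicate geometric one. The purpose of this note is to show that duality still works, provided that one compares level sets instead of integrals.

\subsection{Related work}

A zero-coupling has the prescribed marginals only away from the origin, where mass may be created or absorbed. Plans of this kind were used in \cite{FG,GMS} for problems with finite cost.

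For probability measures with finite second moments, uniqueness of the monotone plan follows from integrating the Fenchel--Young inequality \cite{Brenier,RR}. McCann \cite{McCann} removed the moment condition by a local argument at a point where two gradients differ, based on a lemma of Aleksandrov and on a nonsmooth implicit function theorem. His scheme has been adapted to manifolds \cite{Figalli}, to Hilbert spaces \cite{GHS} and to infinite measures \cite{dVS,RSSV}. In the last case the point must be chosen so that the associated level set has finite mass and charges each neighbourhood of the point. In \cite{RSSV} this leads to a proof by contradiction in six steps, involving the Hausdorff dimension of level sets, a countability argument to select a level, and an extension of Aleksandrov's lemma. We know of no other proof for zero-couplings.

Our argument combines the classical duality proof with three existing ideas. Level sets of the difference of two potentials are central in \cite{McCann}. Schachermayer and Teichmann \cite{ST} exploit equality of marginals for nonintegrable potentials by truncating them, in order to prove optimality. The bound $\psi(x)\le\ip{x,y}$ that makes our level sets finite appears in Step~4 of the proof of \cite[Theorem~4.1]{RSSV}. What we add is to match each level set with a level set of the difference of the \emph{conjugates}. All levels can then be treated alike, and no point has to be selected.

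\subsection{Problem statement and main results}

We reprove the two main results of \cite{RSSV}:
\begin{enumerate}[label=(R\arabic*)]
\item \textbf{Existence, uniqueness and representation} of the cyclically monotone zero-coupling. These are Theorem~4.1 and Corollary~4.5 there, and Theorem~\ref{thm:unique} and Corollary~\ref{cor:BM} here.
\item \textbf{The tail limit} of a cyclically monotone coupling of regularly varying distributions. This is Theorem~5.1 there and Theorem~\ref{thm:tail} here.
\end{enumerate}
Both rest on Theorem~\ref{thm:exchange}, according to which a potential of one zero-coupling is also a potential of the other. Its proof is essentially the single chain of inequalities \eqref{eq:chain}.

No result of \cite{RSSV,dVS,Segers} is used. From transport theory we take only the existence of a cyclically monotone coupling of two probability measures, as does \cite{RSSV}. In particular, McCann's uniqueness theorem is not assumed.

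\subsection{Outline of the paper}

Section~\ref{sec:zero} treats existence and representation, Section~\ref{sec:BM} uniqueness, and Section~\ref{sec:tails} regular variation. In each, the statements come first and the proofs last. Section~\ref{sec:disc} is a brief discussion. The standard facts that we use are listed as (F1)--(F8) in Appendix~\ref{app}.

\subsection{Notation}

Convex functions take values in $\R\cup\{\infty\}$ and are not identically infinite; closed means lower semicontinuous. We write $\dom\psi=\{\psi<\infty\}$ and $\psi^*(y)=\sup_x\{\ip{x,y}-\psi(x)\}$, and we identify the subdifferential $\partial\psi$ with its graph in $\Rd\times\Rd$. A set $T\subset\Rd\times\Rd$ is \emph{cyclically monotone} if $\sum_{i=1}^n\ip{x_i,y_i-y_{i+1}}\ge0$ for all $(x_1,y_1),\dots,(x_n,y_n)\in T$, where $y_{n+1}=y_1$. The case $n=2$ is \emph{monotonicity}. We put $\proj_1(x,y)=x$ and $T\llcorner V=T\cap(V\times\Rd)$. A subset of $\Rd$ is \emph{small} if its Hausdorff dimension is at most $d-1$.

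The space $\Mz(\R^k)$ consists of the Borel measures on $\R^k\setminus\{0\}$ that are finite outside each neighbourhood of $0$. We regard them as measures on $\R^k$ without mass at the origin, and take supports in $\R^k$. The operator $\res$ deletes the mass at the origin. Convergence in $\Mz$ means convergence of the integrals of all bounded continuous functions that vanish near $0$.

\section{Zero-couplings: existence and representation}
\label{sec:zero}

A \emph{zero-coupling} of $\mu,\nu\in\Mz(\Rd)$ is a Borel measure $\gamma$ on $(\Rd\times\Rd)\setminus\{0\}$ with
\[
\gamma(A\times\Rd)=\mu(A),\qquad \gamma(\Rd\times A)=\nu(A)\qquad\text{for Borel }A\subset\Rd\setminus\{0\}.
\]
It is \emph{proper} if $\gamma(\{0\}\times(\Rd\setminus\{0\}))=0$. The zero-couplings with cyclically monotone support form the set $\Gcm(\mu,\nu)$. By (F1), each $\gamma\in\Gcm(\mu,\nu)$ has a \emph{potential}, by which we mean a closed convex function $\psi$ with $\spt\gamma\subset\partial\psi$.

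For $r>0$, let $C_r=\{(x,y)\mid\max(\|x\|,\|y\|)>r\}$. Every zero-coupling satisfies
\begin{equation}\label{eq:mass}
\gamma(C_r)\le m(r):=\mu(\|x\|\ge r)+\nu(\|y\|\ge r)<\infty,
\end{equation}
and so belongs to $\Mz(\R^{2d})$. If $\mu$ or $\nu$ is infinite, then so is $\gamma$, and \eqref{eq:mass} forces $(0,0)\in\spt\gamma$.

The next three results are routine. They follow the route of \cite[Section~2]{RSSV} and are proved here for completeness.

\begin{lemma}[Compactness]\label{lem:compact}
Let $\mu_n\to\mu$ and $\nu_n\to\nu$ in $\Mz(\Rd)$, and let $\gamma_n\in\Gcm(\mu_n,\nu_n)$. Along a subsequence, $\gamma_n$ converges in $\Mz(\R^{2d})$ to some $\gamma\in\Gcm(\mu,\nu)$, and each point of $\spt\gamma$ is a limit of points $z_n\in\spt\gamma_n$.
\end{lemma}

\begin{proposition}[Existence]\label{prop:exist}
The set $\Gcm(\mu,\nu)$ is nonempty for any $\mu,\nu\in\Mz(\Rd)$.
\end{proposition}

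\begin{proposition}[Representation]\label{prop:repr}
Let $\mu$ vanish on small sets and let $\psi$ be a potential of $\gamma\in\Gcm(\mu,\nu)$. Then $\psi$ is differentiable $\mu$-a.e., and
\begin{align}
\gamma&=(\Id\times\nabla\psi)_\#\mu&&\text{on }(\Rd\setminus\{0\})\times\Rd,\label{eq:rep1}\\
\gamma(\{0\}\times B)&=\nu(B)-(\nabla\psi)_\#\mu(B)&&\text{for Borel $B$ with }0\notin\cl B.\label{eq:rep2}
\end{align}
Thus $\mu$, $\nu$ and $\psi$ determine $\gamma$. If $\gamma$ is proper, then
\begin{equation}\label{eq:proper}
\gamma=(\Id\times\nabla\psi)_\#\mu\qquad\text{and}\qquad\nu=\res\bigl((\nabla\psi)_\#\mu\bigr).
\end{equation}
\end{proposition}

\subsection*{Proofs}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
By \eqref{eq:mass} and (F6), $\limsup_n\gamma_n(C_r)\le m(r)$ for every $r>0$. Hence a subsequence converges vaguely on $\R^{2d}\setminus\{0\}$ to a measure $\gamma$ with $\gamma(C_r)\le m(r)$. Let $h$ be bounded, continuous and zero near the origin. Multiplying $h$ by a compactly supported cutoff that equals $1$ outside $C_R$, we get
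\[
\limsup_n\Bigl|\int h\dd\gamma_n-\int h\dd\gamma\Bigr|\le2\|h\|_\infty\,m(R),
\]
and $m(R)\to0$ as $R\to\infty$. So $\gamma_n\to\gamma$ in $\Mz$. Functions $h$ of $x$ alone or of $y$ alone show that $\gamma$ is a zero-coupling of $\mu$ and $\nu$. An open set $G$ that meets $\spt\gamma$ has $\liminf_n\gamma_n(G)\ge\gamma(G)>0$, so it meets $\spt\gamma_n$ for all large $n$. This gives the last assertion, and the inequalities defining cyclical monotonicity therefore pass from $\spt\gamma_n$ to $\spt\gamma$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $\mu_n,\nu_n$ be the restrictions of $\mu,\nu$ to $\{\|x\|>1/n\}$. Add atoms at the origin to give them the same finite positive mass, couple the resulting measures by (F7), and delete the mass at $(0,0)$. This produces an element of $\Gcm(\mu_n,\nu_n)$. Now apply Lemma~\ref{lem:compact}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:repr}]
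Since $\gamma$ is concentrated on $\partial\psi$, the measure $\mu$ is concentrated on $\dom\psi$, and $\psi$ is differentiable $\mu$-a.e.\ by (F4). Hence $y=\nabla\psi(x)$ for $\gamma$-a.e.\ $(x,y)$ with $x\ne0$, which is \eqref{eq:rep1}. It follows that $\nu(B)=(\nabla\psi)_\#\mu(B)+\gamma(\{0\}\times B)$ whenever $0\notin B$, with finite terms if $0\notin\cl B$. This gives the remaining claims.
\end{proof}

\section{The Brenier--McCann theorem by exchange of potentials}
\label{sec:BM}

The following theorem makes no regularity assumption on the two measures.

\begin{theorem}[Exchange of potentials]\label{thm:exchange}
Let $\mu,\nu\in\Mz(\Rd)$. For $i=1,2$, let $\psi_i$ be a potential of $\gamma_i\in\Gcm(\mu,\nu)$ with $(0,0)\in\partial\psi_i$. Then $\psi_2$ is also a potential of $\gamma_1$.
\end{theorem}

\begin{theorem}[Uniqueness; {\cite[Theorem~4.1]{RSSV}}]\label{thm:unique}
In Theorem~\ref{thm:exchange}, suppose that $\mu$ vanishes on small sets. Then $\gamma_1=\gamma_2$ and $\nabla\psi_1=\nabla\psi_2$ $\mu$-a.e. In fact, the gradients agree at every point of $\spt\mu$ where both exist.
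\end{theorem}

\begin{corollary}[Brenier--McCann theorem; {\cite[Corollary~4.5]{RSSV}}]\label{cor:BM}
Let $\mu,\nu\in\Mz(\Rd)$, where $\mu$ vanishes on small sets and $\mu$ or $\nu$ is infinite. Then $\Gcm(\mu,\nu)$ has exactly one element $\gamma$. Each of its potentials $\psi$ satisfies \eqref{eq:rep1} and \eqref{eq:rep2}, and also \eqref{eq:proper} if $\gamma$ is proper. The gradient $\nabla\psi$ exists $\mu$-a.e.\ and, up to a $\mu$-null set, does not depend on the choice of $\psi$.
\end{corollary}

\begin{remark}\label{rk:finite}
Suppose that $\gamma_1$ and $\gamma_2$ are finite measures with the same ordinary marginals. Then \eqref{eq:chain} below holds, with finite terms, without any condition at the origin, and the rest of the proof is unchanged. This recovers the uniqueness part of McCann's theorem \cite{McCann}. For zero-couplings, the condition at the origin cannot be dropped \cite[Remark~4.2]{RSSV}.
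\end{remark}

\subsection*{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
Subtract constants so that $\psi_i(0)=0$. As $(0,0)\in\partial\psi_i$, we then have $\psi_i\ge0$ and $\psi_i^*(0)=0$. Define real Borel functions
\[
f=\psi_1-\psi_2\ \text{ on }X=\dom\psi_1\cap\dom\psi_2,\qquad
g=\psi_2^*-\psi_1^*\ \text{ on }Y=\dom\psi_1^*\cap\dom\psi_2^*.
\]
Since $\gamma_i$ is concentrated on $\partial\psi_i\subset\dom\psi_i\times\dom\psi_i^*$, we have $\mu(X^c)=\nu(Y^c)=0$. Both $X$ and $Y$ contain the origin, so $\gamma_1$ and $\gamma_2$ are concentrated on $X\times Y$. On that set,
\begin{equation}\label{eq:gap}
g(y)-f(x)=\bigl[\psi_2(x)+\psi_2^*(y)-\ip{x,y}\bigr]-\bigl[\psi_1(x)+\psi_1^*(y)-\ip{x,y}\bigr].
\end{equation}
By the Fenchel--Young inequality (F2), the two brackets are nonnegative, and they vanish exactly on $\partial\psi_2$ and $\partial\psi_1$, respectively. Hence
\[
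f(x)\le g(y)\quad\gamma_1\text{-a.e.},\qquad\qquad g(y)\le f(x)\quad\gamma_2\text{-a.e.}
\]

Fix $t>0$. Since $f(0)=g(0)=0$, the sets $\{f>t\}$ and $\{g>t\}$ omit the origin, so the marginal constraints apply to them:
\begin{equation}\label{eq:chain}
\gamma_1\bigl(f(x)>t\bigr)\le\gamma_1\bigl(g(y)>t\bigr)=\gamma_2\bigl(g(y)>t\bigr)\le\gamma_2\bigl(f(x)>t\bigr)=\gamma_1\bigl(f(x)>t\bigr).
\end{equation}
All these terms are therefore equal. They are also finite. Indeed, on $\partial\psi_1$ we have $0=\psi_1(0)\ge\psi_1(x)-\ip{x,y}$, so that $f(x)\le\psi_1(x)\le\ip{x,y}$ holds $\gamma_1$-a.e., and $\gamma_1(\ip{x,y}>t)\le m(\sqrt t)<\infty$ by \eqref{eq:mass}.

Thus, under either measure, the events $\{f(x)>t\}$ and $\{g(y)>t\}$ are nested up to a null set and have the same finite mass, so they coincide up to a null set. Letting $t$ range over the positive rationals, we find that $f(x)$ and $g(y)$ have the same positive part a.e.\ for both measures. Exchanging the indices $1$ and $2$ turns $(f,g)$ into $(-f,-g)$, so the negative parts agree as well. Hence $f(x)=g(y)$ $\gamma_1$-a.e., and \eqref{eq:gap} shows that $\gamma_1$ is concentrated on the closed set $\partial\psi_2$.
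\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
The measures $\gamma_1$ and $\gamma_2$ share the potential $\psi_2$, so they are equal by Proposition~\ref{prop:repr}. The same proposition gives $\nabla\psi_1(x)=y=\nabla\psi_2(x)$ for $\gamma_1$-a.e.\ $(x,y)$ with $x\neq0$. The gradients thus agree on a set of full $\mu$-measure. The closure of this set contains $\spt\mu$, and the last claim follows from the continuity of gradients in (F3).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BM}]
Every zero-coupling of $\mu$ and $\nu$ has $(0,0)$ in its support, so Theorem~\ref{thm:unique} applies to any two elements of $\Gcm(\mu,\nu)$ and any potentials. Propositions~\ref{prop:exist} and~\ref{prop:repr} give the rest.
\end{proof}

\section{Tails of monotone couplings under regular variation}
\label{sec:tails}

A probability measure $P$ on $\Rd$ is \emph{regularly varying}, with positive increasing auxiliary function $b$ and nonzero limit measure $\mu$, if $t\res P(b(t)\point)\to\mu$ in $\Mz(\Rd)$ as $t\to\infty$. There is then an \emph{index} $\alpha>0$ such that
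\begin{equation}\label{eq:hom}
\mu(\lambda^{-1/\alpha}\point)=\lambda\mu,\qquad\lambda>0;
\end{equation}
see \cite[Theorem~3.1]{HL}. In particular, $\mu$ is infinite.

\begin{theorem}[Tail limit; {\cite[Theorem~5.1]{RSSV}}]\label{thm:tail}
Let $P,Q$ be regularly varying, with auxiliary functions $b_1,b_2$, indices $\alpha_1,\alpha_2$ and limit measures $\mu,\nu$. Let $\pi$ be a coupling of $P$ and $Q$, and $\psi$ a closed convex function with $\spt\pi\subset\partial\psi$. Write $\kappa=\alpha_1/\alpha_2$, $V=\intr(\spt\mu)$ and
\[
B(t)(x,y)=(b_1(t)x,\,b_2(t)y),\qquad\lambda^E(x,y)=(\lambda^{1/\alpha_1}x,\,\lambda^{1/\alpha_2}y).
\]
Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\mu$ vanishes on small sets;
\item for each nonzero $v\in\spt\nu$ there is $x\in\spt\mu$ with $\ip{x,v}>0$.
\end{enumerate}
Then $\Gcm(\mu,\nu)$ has a single element $\gamma$, and the following hold for every potential $\bpsi$ of $\gamma$.
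\begin{enumerate}[label=(\alph*)]
\item The zero-coupling $\gamma$ is proper, $\gamma=(\Id\times\nabla\bpsi)_\#\mu$ and $\nu=\res((\nabla\bpsi)_\#\mu)$. Moreover, $\bpsi(0)=\inf\bpsi<\infty$.
\item As $t\to\infty$,
\begin{align}
t\res\pi(B(t)\point)&\to\gamma&&\text{in }\Mz(\R^{2d}),\label{eq:conv}\\
(B(t)^{-1}\partial\psi)\llcorner V&\to\partial\bpsi\llcorner V&&\text{in the Fell topology of }V\times\Rd.\label{eq:fell}
\end{align}
\item For all $\lambda>0$, we have $\gamma(\lambda^{-E}\point)=\lambda\gamma$ and $\lambda^E\spt\gamma=\spt\gamma$.
\item Normalize $\bpsi(0)=0$. Then $\bpsi$ and $\nabla\bpsi$ are uniquely determined $\mu$-a.e. For $\mu$-a.e.\ $x$, the function $\bpsi$ is differentiable at $sx$ for all $s>0$, and
\[
\bpsi(sx)=s^{\kappa+1}\bpsi(x)\quad(s\ge0),\qquad\nabla\bpsi(sx)=s^\kappa\nabla\bpsi(x)\quad(s>0).
\]
\end{enumerate}
\end{theorem}

We read off homogeneity directly from uniqueness, and prove (d) before (b). The potentials are then already known to agree on $V$, so the result on uniqueness of maximal monotone extensions, which \cite{RSSV} adapts from \cite{Segers}, is not needed. The scaling in Step~2 and the integration along rays in Step~3 are shortened from \cite{RSSV}, where the function $\Phi$ of Step~3 appears as a closed convex hull. The use of (F5) in Step~5 is Minty's classical parametrization of a monotone graph; see \cite[Chapter~12]{RW}.

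\subsection*{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Corollary~\ref{cor:BM} gives $\Gcm(\mu,\nu)=\{\gamma\}$ and the uniqueness of $\nabla\bpsi$. Put $S=\spt\gamma$ and $D=\proj_1S$. The set $D$ is $\sigma$-compact and $\mu(D^c)=0$, so $\spt\mu\subset\cl D$. Since $(0,0)\in S$, every potential is finite and minimal at $0$. Let $\Psi$ be the set of potentials of $\gamma$ that vanish at $0$. We may assume that $\bpsi\in\Psi$.

\medskip\noindent\emph{Step 1: proof of (c).} ---
By \eqref{eq:hom}, the measure $\lambda^{-1}\gamma(\lambda^{-E}\point)$ is a zero-coupling of $\mu$ and $\nu$. Its support $\lambda^ES$ is cyclically monotone, so it equals $\gamma$. This proves (c), and hence
\begin{equation}\label{eq:ray}
(x,y)\in S\implies(sx,s^\kappa y)\in S\quad\text{for all }s\ge0.
\end{equation}

\medskip\noindent\emph{Step 2: proof of (a).} ---
Suppose that $(0,v)\in S$ with $v\ne0$; then $v\in\spt\nu$. For $(x,y)\in S$, monotonicity and \eqref{eq:ray} give $\ip{sx,s^\kappa y-v}\ge0$. Dividing by $s$ and letting $s\downarrow0$ yields $\ip{x,v}\le0$ for all $x\in D$, hence for all $x\in\spt\mu$, against (ii). So $\gamma$ is proper, and \eqref{eq:proper} applies.

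\medskip\noindent\emph{Step 3: proof of (d).} ---
Let $\phi\in\Psi$ and $(x,y)\in S$. For $0\le r<s$, the subgradients supplied by \eqref{eq:ray} give
\[
(s-r)\,r^\kappa\ip{x,y}\le\phi(sx)-\phi(rx)\le(s-r)\,s^\kappa\ip{x,y}.
\]
Summing over finer and finer partitions of $[0,1]$, we obtain
\begin{equation}\label{eq:euler}
\phi(x)=\frac{\ip{x,y}}{\kappa+1}.
\end{equation}
So all members of $\Psi$ agree on the cone $D$, and are homogeneous of degree $\kappa+1$ there.

For the gradient, consider the closed convex function $\Phi=\sup_{\phi\in\Psi}\phi$. By \eqref{eq:ray}, the map $\phi\mapsto s^{-\kappa-1}\phi(s\point)$ permutes $\Psi$ for each $s>0$, so $\Phi(sx)=s^{\kappa+1}\Phi(x)$ for all $x\in\Rd$. As $\bpsi\le\Phi$ with equality on $D$, we have $\varnothing\ne\partial\bpsi(z)\subset\partial\Phi(z)$ for $z\in D$. By (F4), $\Phi$ is differentiable at $\mu$-a.e.\ $x\in D$. For such $x$ and all $s>0$, the set $\partial\Phi(sx)$ equals $\{s^\kappa\nabla\Phi(x)\}$, and therefore so does $\partial\bpsi(sx)$. By (F3), this proves (d).

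\medskip\noindent\emph{Step 4: proof of \eqref{eq:conv}.} ---
The measure $\gamma_t=t\res\pi(B(t)\point)$ is a zero-coupling of $t\res P(b_1(t)\point)$ and $t\res Q(b_2(t)\point)$. Its support lies in $T_t=B(t)^{-1}\partial\psi$, which is the subdifferential of $\psi(b_1(t)\point)/(b_1(t)b_2(t))$. By Lemma~\ref{lem:compact} and uniqueness, each sequence $t_n\to\infty$ has a subsequence along which $\gamma_{t_n}\to\gamma$. This proves \eqref{eq:conv}.

\medskip\noindent\emph{Step 5: proof of \eqref{eq:fell}.} ---
By (F8), it suffices to show that $T\llcorner V=\partial\bpsi\llcorner V$ whenever $t_n\to\infty$ and $T_{t_n}\to T$ in the Fell topology of $\R^{2d}$. Such a limit $T$ is cyclically monotone, and it contains $S$ by Lemma~\ref{lem:compact}. So $T\subset\partial\phi$ for some $\phi\in\Psi$, by (F1). The functions $\phi$ and $\bpsi$ are finite and equal on $D$, and the open set $V$ lies in $\cl D$. By (F3) they are continuous on $V$, hence equal on $V$. Subdifferentials of convex functions are determined locally, so $\partial\phi\llcorner V=\partial\bpsi\llcorner V$.

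It remains to show that $\partial\phi\subset T$. Let $(x,y)\in\partial\phi$. By (F5) there are $(x_n,y_n)\in T_{t_n}$ with $x_n+y_n=x+y$. Since $(0,0)\in T$, there are also $(u_n,v_n)\in T_{t_n}$ tending to $(0,0)$. Monotonicity gives
\[
\|x_n-u_n\|^2+\|y_n-v_n\|^2\le\|x+y-u_n-v_n\|^2,
\]
so $(x_n,y_n)$ has a cluster point $(x',y')\in T\subset\partial\phi$, with $x'+y'=x+y$. Then $0\le\ip{x'-x,y'-y}=-\|x'-x\|^2$, and thus $(x,y)=(x',y')\in T$.
\end{proof}

\section{Discussion}
\label{sec:disc}

The proof separates two matters that are intertwined in the geometric approach. That two zero-couplings have the same potentials follows from the marginal constraints and the condition at the origin alone. The condition on small sets serves only to make the subdifferential of a potential single-valued almost everywhere.

As a consequence, \eqref{eq:fell} holds without (i) and (ii), for any potential $\bpsi$ of any element of $\Gcm(\mu,\nu)$. Indeed, by Theorem~\ref{thm:exchange} the set $\Psi$ is the same for all these elements. The rescaling in Step~1 permutes them, so the union of their supports satisfies \eqref{eq:ray}, and hence \eqref{eq:euler}. In Step~5, Lemma~\ref{lem:compact} shows that $T$ contains the support of one of them, which is enough to get $\phi\in\Psi$. The rest of that step is unchanged.

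Finally, the proof of Theorem~\ref{thm:exchange} uses convexity only through the Fenchel--Young inequality and its case of equality. It may therefore be a useful starting point for the general cost functions left open in \cite{RSSV}.

\appendix
\section{Background}
\label{app}

\subsection{Convex functions}

Let $\psi$ be a closed convex function on $\Rd$.
\begin{enumerate}[label=(F\arabic*)]
\item The set $\partial\psi$ is closed and cyclically monotone. Every cyclically monotone set lies in the subdifferential of some closed convex function \cite[Theorems~24.4 and~24.8]{Rock}.

\item The conjugate $\psi^*$ is closed and convex, and $\psi(x)+\psi^*(y)\ge\ip{x,y}$, with equality exactly when $(x,y)\in\partial\psi$ \cite[Theorems~12.2 and~23.5]{Rock}.

\item The function $\psi$ is finite and continuous on $\intr(\cl\dom\psi)=\intr(\dom\psi)$. It is differentiable at $x$ exactly when $\partial\psi(x)$ has a single element, which is then $\nabla\psi(x)$. The gradient is continuous on the Borel set where it exists \cite[Theorems~6.3, 10.1, 25.1 and~25.5]{Rock}.

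\item The points of $\dom\psi$ at which $\psi$ is not differentiable form a small set. For interior points see \cite{AK} or \cite{AA}; the others lie on the boundary of a convex set, which is small.

\item Every $z\in\Rd$ can be written as $z=x+y$ with $(x,y)\in\partial\psi$. One takes for $x$ the minimizer of $\psi+\frac12\|\point-z\|^2$ \cite[Theorem~31.5]{Rock}.
\end{enumerate}

\subsection{Measures and closed sets}

\begin{enumerate}[label=(F\arabic*),start=6]
\item If $\mu_n\to\mu$ in $\Mz(\R^k)$, then $\limsup_n\mu_n(F)\le\mu(F)$ for every closed $F\subset\R^k$ with $0\notin F$ \cite[Theorem~2.4]{HL}. A sequence of measures $\gamma_n$ on $\R^k\setminus\{0\}$ that is bounded on each compact subset has a vaguely convergent subsequence. Along it, the limit $\gamma$ satisfies $\gamma(G)\le\liminf_n\gamma_n(G)$ for all open $G$ \cite[Section~4.1]{Kallenberg}.

\item Any two Borel probability measures on $\Rd$ have a coupling with cyclically monotone support \cite[Theorem~6]{McCann}. By scaling, so do any two measures of equal finite positive mass.

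\item For open $U\subset\R^k$, the Fell topology on the relatively closed subsets of $U$ is compact and metrizable. In it, $F_n\to F$ if and only if each point of $F$ is a limit of points $z_n\in F_n$, and $F$ contains each limit in $U$ of points $z_n\in F_n$ taken along a subsequence \cite[Appendix~C]{Molchanov}. In particular, intersecting with an open subset of $U$ preserves convergence.
\end{enumerate}

\end{document}
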